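\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\lam}{\lambda}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\Hom}{{\rm Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[$p$-groups with few character degrees]{Finite $p$-groups with few character degrees and the upper triangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The number of irreducible character degrees of the upper triangular group $U_n(q)$ does not depend on $q$. We prove a converse. Every finite $p$-group with $k$ character degrees has a normal subgroup of index at most $p^{16k^5}$ whose nilpotence class is bounded in terms of $p$ and $k$. It follows that every such group is a section of a wreath product $(U_n(q)\times A)\wr P$, where $A$ is abelian and both $n$ and $|P|$ are bounded in terms of $p$ and $k$.
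\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. For a power $q$ of $p$, let $U_n(q)$ be the group of unipotent upper triangular matrices of size $n$ over $\F_q$. Write $\cd(G)$ for the set of degrees of the irreducible complex characters of a finite group $G$. By theorems of Huppert \cite{Hup} and Isaacs \cite{Is2},
\begin{equation}\label{eq:cdU}
\cd(U_n(q))=\{q^e:0\leq e\leq \mu(n)\},\qquad \mu(n)=\lfloor (n-1)^2/4\rfloor .
\end{equation}
Le \cite{Le} constructed and counted the characters of the three largest degrees, and Lim \cite{Lim} obtained asymptotic counts for a much longer range of large degrees. One consequence of (\ref{eq:cdU}) is that, for fixed $n$, the degrees become arbitrarily large with $q$ while their number stays the same. We ask which $p$-groups can behave in this way.

The effect of the size of the degrees is well understood. Isaacs and Passman showed that a $p$-group with largest degree $p^e$ has an abelian subgroup of index at most $p^{4e}$, see \cite[Theorem 12.26]{Is1}. Much less is known about the effect of their number $k=|\cd(G)|$. Taketa proved that the derived length of $G$ is at most $k$, see \cite[Theorem 5.12]{Is1}. For $k=2$, Isaacs and Passman \cite{IP} proved that $G$ has class at most $p$ unless $\cd(G)=\{1,p\}$, and in the latter case $G$ has an abelian subgroup of index at most $p^2$. A set $S$ is called {\it class bounding} if the $p$-groups with $\cd(G)=S$ have bounded class. Slattery \cite{Sl}, Isaacs and Moret\'o \cite{IM}, and Isaacs and Slattery \cite{IS} found sets with and without this property. Jaikin-Zapirain and Moret\'o \cite{JM} related the question to $p$-adic space groups; see also the survey \cite{Mo}. These results make assumptions on the degrees themselves. Here we assume only that there are few of them.

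\begin{definition}
A quantity is called {\em $(a,b,\ldots)$-bounded} if it is at most some function of the parameters $a,b,\ldots$ alone. A {\em section} of a group is a quotient of one of its subgroups.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a finite $p$-group with $|\cd(G)|\leq k$. Then $G$ has a normal subgroup $K$ such that
\begin{itemize}
\item[(i)] $|G:K|\leq p^{16k^5}$,
\item[(ii)] the nilpotence class of $K$ is $(p,k)$-bounded,
\item[(iii)] the exponents of $K'$ and $K/Z(K)$ are $(p,k)$-bounded.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} determines which groups can be involved in $p$-groups with few degrees, and shows that the upper triangular groups account for all of them.

\begin{theorem}\label{thm:converse}
For a family $\mathcal X$ of finite $p$-groups, the following are equivalent.
\begin{itemize}
\item[(i)] There is $k$ such that each $G\in\mathcal X$ is a section of a finite $p$-group with at most $k$ character degrees.
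\item[(ii)] There is $c$ such that each $G\in\mathcal X$ has a normal subgroup $K$ for which $|G:K|$, the class of $K$ and the exponent of $K'$ are at most $c$.
\item[(iii)] There is $n$ such that each $G\in\mathcal X$ is a section of a regular wreath product $(U_n(q)\times A)\wr P$, for some power $q$ of $p$, some finite abelian $p$-group $A$ and some $p$-group $P$ of order at most $n$.
\end{itemize}
\end{theorem}

We also obtain bounds for the whole group.

\begin{corollary}\label{cor:class}
Let $G$ be a nonabelian finite $p$-group with $|\cd(G)|\leq k$.
\begin{itemize}
\item[(i)] If $G'$ has exponent $p^e$, then the class of $G$ is at most $e$ times a $(p,k)$-bounded number.
\item[(ii)] $G$ has an abelian normal subgroup whose quotient has $(p,k)$-bounded exponent and class.
\item[(iii)] If every degree of $G$ other than $1$ exceeds $p^{16k^5}$, then the class of $G$ is $(p,k)$-bounded.
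\end{itemize}
\end{corollary}

Thus a set of $k$ powers of $p$ is class bounding as soon as its members other than $1$ are large enough, however far apart they lie, and one bound serves for all such sets.

For $k=2$, the results of Isaacs and Passman give much better bounds on the class than ours. For $k\geq 3$, we know of no earlier theorem of this kind that depends only on $p$ and $k$. The passage to a subgroup in Theorem \ref{thm:main} is necessary, since $C_{p^e}\wr C_p$ has degrees $1,p$ and class $e(p-1)+1$. This example also shows that the dependence on $e$ in Corollary \ref{cor:class} (i) is of the right order. The subgroup $K$ cannot be taken abelian: a subgroup of $U_n(q)$ of index less than $q$ meets every simple root subgroup nontrivially, so it has class $n-1$. Our bound for the class is very large, and it does not improve Taketa's bound for the derived length.

Section \ref{sec:prelim} introduces the least degree lying over a linear character of a normal subgroup. In Section \ref{sec:abelian} we use it to restrict the action of $G$ on its abelian normal subgroups. The results stated above are proved in Section \ref{sec:main}.

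\section{Some properties of characters of $p$-groups}\label{sec:prelim}

Unless stated otherwise, all groups are finite $p$-groups. Denote by $\gamma_i(G)$ and $Z_i(G)$ the terms of the lower and upper central series of $G$, and by $G^m$ the subgroup generated by all $m$-th powers.

Let $Q$ act on an abelian $p$-group $X$, written additively. We write $Q_\nu$ for the stabilizer of $\nu\in X$, $C_X(Q)$ for the subgroup of fixed points, and $X[p^i]:=\{\nu\in X:p^i\nu=0\}$. To {\it fix} a subgroup of $X$ means to fix each of its elements. Let $I(Q)$ be the augmentation ideal of $\Z Q$, and let $\ell(Q,X)$ be the least $\ell\geq 0$ with $I(Q)^\ell X=0$. Multiplication by $p^{i-1}$ embeds $X[p^i]/X[p^{i-1}]$ in $X[p]$, so
\begin{equation}\label{eq:torsion}
\ell(Q,X[p^i])\leq i\cdot\ell(Q,X[p]).
\end{equation}

If $A$ is an abelian normal subgroup of $G$, we write $X=\Irr(A)$ additively and let $G$ act by $(g\lam)(a)=\lam(a^g)$. Then $X[p]=\Irr(A/A^p)$. By duality, $\ell(G,X)\leq \ell$ if and only if $[A,G,\ldots,G]=1$, where $G$ occurs $\ell$ times.

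The condition $|\cd(G)|\leq k$ passes to quotients. For subgroups we have the following.

\begin{lemma}\label{lem:subgroup}
If $|\cd(G)|\leq k$ and $|G:H|\leq p^b$, then $|\cd(H)|\leq k(b+1)$.
\end{lemma}

\begin{proof}
If $\chi\in\Irr(G)$ lies over $\theta\in\Irr(H)$, then $\theta(1)\leq\chi(1)\leq p^b\theta(1)$, and both degrees are powers of $p$.
\end{proof}

\begin{definition}
For an abelian normal subgroup $A$ of $G$ and $\lam\in\Irr(A)$, we define $\delta(\lam)$ to be the least degree of an irreducible character of $G$ lying over $\lam$.
\end{definition}

The function $\delta$ takes at most $|\cd(G)|$ values. We shall repeatedly obtain contradictions from long sequences on which it strictly decreases.

\begin{lemma}\label{lem:delta}
For each $\lam\in\Irr(A)$, the following hold.
\begin{itemize}
\item[(i)] $\delta(\lam)$ is the least index in $G$ of a subgroup $H\geq A$ such that $\lam$ extends to a linear character of $H$. In particular, $\delta(\lam)\geq |G:G_\lam|$.
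\item[(ii)] $\delta(p\lam)\leq\delta(\lam)$, and the inequality is strict if $\delta(\lam)>|G:G_\lam|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If a linear character $\theta$ of $H$ extends $\lam$, then $H\leq G_\lam$, and the constituents of $\theta^G$ lie over $\lam$ and have degree at most $|G:H|$. Conversely, let $\chi$ lie over $\lam$, with Clifford correspondent $\psi\in\Irr(G_\lam)$. Since $p$-groups are monomial, $\psi$ is induced from a linear character $\theta$ of some $H\leq G_\lam$, and $\chi(1)=|G:H|$. For $a\in A$, the induction formula writes $\psi(a)=\psi(1)\lam(a)$ as a sum of $\psi(1)$ terms of absolute value at most $1$. Every term must equal $\lam(a)$, so $a\in H$ and $\theta(a)=\lam(a)$.

(ii) Take $H$ and $\theta$ as in (i) with $|G:H|=\delta(\lam)$. Then $\theta^p$ extends $p\lam$. If $\delta(\lam)>|G:G_\lam|$, choose $H<H_1\leq G_\lam$ with $|H_1:H|=p$, and compose $\theta$ with the transfer $H_1\to H/H'$. The resulting linear character of $H_1$ takes the value $\prod_t\lam(tat^{-1})=\lam(a)^p$ at $a\in A$, where $t$ runs over a transversal of $H$ in $H_1$. Hence $\delta(p\lam)\leq|G:H_1|<\delta(\lam)$.
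\end{proof}

\begin{definition}
Let $Q$ act on $X$, and let $\nu\in X$. A {\em jump} of $\nu$ is an integer $i\geq0$ for which the inclusion $Q_{p^i\nu}\leq Q_{p^{i+1}\nu}$ is proper. The action {\em has at most $m$ jumps} if each $\nu\in X$ has at most $m$ jumps.
\end{definition}

This property is preserved when we pass to a subgroup of $Q$, pass to an invariant subgroup of $X$, or factor out a normal subgroup that acts trivially.

\begin{corollary}\label{cor:jumps}
If $|\cd(G)|\leq k$ and $A$ is an abelian normal subgroup of $G$, then the action of $G$ on $\Irr(A)$ has at most $2k-2$ jumps.
\end{corollary}

\begin{proof}
Let $i$ be a jump of $\lam$, and set $\nu=p^i\lam$. Either $\delta(p\nu)<\delta(\nu)$, or
\[\delta(p\nu)=\delta(\nu)\geq|G:G_\nu|>|G:G_{p\nu}|.\]
In both cases Lemma \ref{lem:delta} (ii) gives $\delta(p^{i+2}\lam)<\delta(p^i\lam)$. Among $2k-1$ jumps we could choose $k$ that differ pairwise by at least $2$. The nonincreasing sequence $\delta(p^i\lam)$ would then take $k+1$ values.
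\end{proof}

\section{Abelian normal subgroups}\label{sec:abelian}

The group $C_{p^e}\wr C_p$ shows that $\ell(G,\Irr(A))$ may be large when $A$ has large exponent. We shall see that this comes only from the action of a quotient of bounded order. The same phenomenon underlies the use of space groups in \cite{JM}.

\subsection{Characters of large order}

Let $x$ be an automorphism of an abelian $p$-group $X$, and set $D=x-1$. Then
\begin{equation}\label{eq:power}
x^p-1=pD+f(D)D^2
\end{equation}
for a polynomial $f$ with integer coefficients. If $x$ fixes $X[p]$, then $pD$ and $D^2$ vanish on $X[p^2]$. Hence
\begin{equation}\label{eq:lift}
\mbox{if $x$ fixes $X[p]$, then $x^p$ fixes $X[p^2]$.}
\end{equation}
The next lemma adapts Minkowski's argument that congruence subgroups are torsion-free.

\begin{lemma}\label{lem:minkowski}
Suppose that the action of $Q$ on $X$ has at most $m$ jumps. Let $x\in Q$, and let $Y\leq X$ be $x$-invariant. If $x$ fixes $Y[p^2]$, then $x$ fixes $p^mY$.
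\end{lemma}

\begin{proof}
Let $y\in Y$, and suppose that $v=Dy$ has order $p^t>1$. If $t=1$, then $pv=Dv=0$. If $t\geq2$, then $p^{t-2}Dv=D(p^{t-2}v)=0$, while $pv$ has order $p^{t-1}$. In both cases (\ref{eq:power}) shows that $(x^p-1)y$ has order exactly $p^{t-1}$.

The same argument applies to the powers of $x$, so $(x^{p^j}-1)y$ has order $p^{t-j}$ for $0\leq j\leq t$. Thus $x^{p^j}$ fixes $p^iy$ if and only if $i+j\geq t$, and $0,\ldots,t-1$ are jumps of $y$. So $t\leq m$, and $x$ fixes $p^my$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let an elementary abelian group $E$ act on $X$ with at most $m$ jumps. If $E$ is faithful on $p^{4m}X$, then $|E|\leq p^m$.
\end{lemma}

\begin{proof}
Otherwise, we may suppose that $|E|=p^{m+1}$. For $F\leq E$, let $N_F\in\Z E$ be the sum of the elements of $F$. Counting the maximal subgroups that contain a given element, we obtain
\[p^m=\sum_{|E:F|=p}N_F-\frac{p^m-1}{p-1}\,N_E .\]
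Hence $p^{4m}X\subset\sum_F p^{3m}C_X(F)$, where $F$ runs over the maximal subgroups. Call $F$ {\it active} if $E$ does not fix $p^{3m}C_X(F)$. An element lying in all active subgroups fixes $p^{4m}X$, so it is trivial. Therefore, there are active subgroups $F_0,\ldots,F_m$ with trivial intersection. Choose $x_j\in\bigcap_{i\neq j}F_i$ with $x_j\notin F_j$.

Set $Y_j=p^{2j}C_X(F_j)$. Since $E=F_j\langle x_j\rangle$ and $p^mY_j\supset p^{3m}C_X(F_j)$, the element $x_j$ does not fix $p^mY_j$. By Lemma \ref{lem:minkowski}, it does not fix $Y_j[p^2]$. So there is $\nu_j\in C_X(F_j)$ such that $p^{2j+2}\nu_j=0$ and $x_j$ moves $p^{2j}\nu_j$.

Let $\nu=\nu_0+\cdots+\nu_m$. Since $(x_j-1)\nu=(x_j-1)\nu_j$, the element $x_j$ fixes $p^{2j+2}\nu$ and moves $p^{2j}\nu$. So one of $2j$, $2j+1$ is a jump of $\nu$ for each $j$. This gives $m+1$ jumps, a contradiction.
\end{proof}

\begin{theorem}\label{thm:large}
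Let $Q$ act on $X$ with at most $m$ jumps, and suppose that $\ell(Q,X[p])\leq\ell$. Then there is a $(p,m,\ell)$-bounded integer $a$ such that $|Q:C_Q(p^aX)|$ is $(p,m,\ell)$-bounded.
\end{theorem}

\begin{proof}
By (\ref{eq:torsion}), $Q/C_Q(X[p^2])$ has class at most $2\ell$. For $x\in Q$ we have $x^{p^\ell}-1=(x-1)^{p^\ell}=0$ on $X[p]$. So, by (\ref{eq:lift}), this quotient has exponent at most $p^e$, where $e=\ell+1$. By Lemma \ref{lem:minkowski}, $C_Q(X[p^2])\leq C_Q(p^mX)$. Replacing $X$ by $p^mX$ and $Q$ by $Q/C_Q(p^mX)$, we may suppose that $Q$ has class at most $2\ell$ and exponent at most $p^e$.

Set $u=em(m+1)$. A group of exponent at most $p^e$ with no elementary abelian subgroup of order $p^{m+1}$ has order at most $p^u$. Indeed, a maximal abelian normal subgroup $M$ is self-centralizing and has at most $m$ generators, so $|M|\leq p^{em}$ and $|{\rm Aut}(M)|\leq |M|^m$.

Since the class and exponent of $Q$ are bounded, its subgroups with $u+1$ generators have order at most $p^b$ for some $(p,m,\ell)$-bounded integer $b$. Set $a=4m(b+1)$, and suppose that $|Q:C_Q(p^aX)|>p^u$. Then some subgroup $R$ with $u+1$ generators satisfies $|R:C_R(p^aX)|>p^u$. The increasing sequence $C_R(p^{4mi}X)$, $0\leq i\leq b+1$, has two equal consecutive terms, say $C_R(Y)=C_R(p^{4m}Y)$ with $Y=p^{4mi}X$. The group $R/C_R(Y)$ acts on $Y$, is faithful on $p^{4m}Y$, and has order greater than $p^u$. It therefore contains an elementary abelian subgroup of order $p^{m+1}$, contrary to Lemma \ref{lem:rank}.
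\end{proof}

\subsection{Characters of order $p$}\label{sub:elementary}

Throughout this subsection, $|\cd(G)|\leq k$, $A$ is an elementary abelian normal subgroup of $G$, and $G/A$ has class at most $c$, where $c\geq1$. We identify $X=\Irr(A)$ with $\Hom(A,\F_p)$, and define $Z$ and $h$ by
\[Z/C_G(A):=Z(G/C_G(A)),\qquad h:=(c+1)(c+2)/2 .\]
The elements of the group ring $\Z Z$ act on $A$ and on $X$ as $G$-endomorphisms. In particular, $G_\nu\leq G_{v\nu}$ for all $v\in\Z Z$ and $\nu\in X$.

A character of $A$ need not extend to its stabilizer, so the orbit sizes on $X$ need not be degrees of $G$. We remove the obstruction by a variant of Sah's lemma \cite{Sah}, which says that central elements act trivially on cohomology.

\begin{lemma}\label{lem:sah}
Every endomorphism of $A$ given by an element of $I(Z)^h$ induces the zero map on $H^2(G/A,A)$.
\end{lemma}

\begin{proof}
We first show that, for any $p$-group $Q$ and any normal subgroup $N\leq Z_i(Q)$ with $i\geq1$,
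\begin{equation}\label{eq:cohomology}
\ell(Q,H^t(N,\F_p))\leq\binom{i+t-1}{t}.
\end{equation}
If $i=1$, the action is trivial. If $i>1$, set $N_1=N\cap Z(Q)$. The Lyndon--Hochschild--Serre spectral sequence of $N_1\unlhd N$ is $Q$-equivariant. It filters $H^t(N,\F_p)$ by subquotients of $H^s(N/N_1,\F_p)\otimes H^{t-s}(N_1,\F_p)$, $0\leq s\leq t$. Here $Q$ acts trivially on the second factor, and $N/N_1\simeq NZ(Q)/Z(Q)\leq Z_{i-1}(Q/Z(Q))$. By induction, the left side of (\ref{eq:cohomology}) is at most $\sum_{s=0}^t\binom{i+s-2}{s}=\binom{i+t-1}{t}$.

Now let $Q=G/A$, $C=C_Q(A)$ and $W_t=H^t(C,\F_p)$. The spectral sequence of $C\unlhd Q$ filters $H^2(Q,A)$, naturally in $A$, by subquotients of
\[E_t=H^{2-t}(Q/C,\,W_t\otimes A),\qquad t=0,1,2 .\]
Let $z\in Z$. Its image in $Q/C$ is central, so $z\otimes1$ and $1\otimes z$ are module endomorphisms of $W_t\otimes A$. Their product is the action of a central element, and it induces the identity on $E_t$, see \cite[Chapter III, Section 8]{Br}. Hence $1\otimes(z-1)$ and $(z^{-1}-1)\otimes1$ induce the same map on $E_t$. By (\ref{eq:cohomology}), any product of $\binom{c+t-1}{t}$ such maps is zero. These three binomial coefficients add up to $h$.
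\end{proof}

\begin{lemma}\label{lem:chain}
The following hold.
\begin{itemize}
\item[(i)] $\delta(u\nu)\leq|G:G_\nu|$ for all $u\in I(Z)^h$ and $\nu\in X$.
\item[(ii)] There are no elements $\nu_0,\ldots,\nu_k\in X$, $u_i\in I(Z)^h$ and $v_i\in\Z Z$ such that
\[\nu_{i+1}=v_iu_i\nu_i\quad\mbox{and}\quad G_{\nu_{i+1}}\neq G_{u_i\nu_i}\qquad\mbox{for all }0\leq i<k.\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varepsilon\in H^2(G/A,A)$ be the class of the extension $G$. We have $u\nu=\nu\circ u'$, where $u'$ is an endomorphism of $A$ given by an element of $I(Z)^h$. Moreover, $\nu:A\to\F_p$ is a homomorphism of $G_\nu/A$-modules. By Lemma \ref{lem:sah},
\[(u\nu)_*({\rm res}\,\varepsilon)=\nu_*({\rm res}\,u'_*\varepsilon)=0\quad\mbox{in }H^2(G_\nu/A,\F_p).\]
This means that $u\nu$ extends to a homomorphism $G_\nu\to\F_p$. Now apply Lemma \ref{lem:delta} (i).

(ii) Suppose that such elements exist. Set $\lam_i=u_i\nu_i$ for $i<k$, and $\lam_k=0$. Then $G_{\lam_i}<G_{\nu_{i+1}}$, so (i) and Lemma \ref{lem:delta} (i) give
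\[\delta(\lam_{i+1})\leq|G:G_{\nu_{i+1}}|<|G:G_{\lam_i}|\leq\delta(\lam_i)\]
for $0\leq i<k$. Thus $\delta$ takes $k+1$ values, which is impossible.
\end{proof}

Let $\Omega/C_G(A)$ be the subgroup of elements of order at most $p$ in $Z/C_G(A)$.

\begin{lemma}\label{lem:center}
The following hold.
\begin{itemize}
\item[(i)] The exponent of $Z/C_G(A)$ is at most $hp^{k+1}$.
\item[(ii)] $\ell(\Omega,X)\leq k(h+p-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $z\in Z$ acts on $X$ with order $p^n>hp^{k+1}$. Set $D=z-1$, and define the {\it length} of $\nu\in X$ as the least $r$ with $D^r\nu=0$. Since $pX=0$, the element $z^{p^j}$ fixes $\nu$ if and only if $\nu$ has length at most $p^j$. Some element has length greater than $p^{n-1}$, so some $\nu_0$ has length exactly $p^{n-1}$. For $0\leq i<k$, set
\[r_i=(p-1)p^{n-2-i},\qquad \nu_{i+1}=D^{r_i}\nu_i .\]
Then $\nu_i$ has length $p^{n-1-i}$, and $r_i\geq p^{n-1-k}>h$. So $z^{p^{n-2-i}}$ fixes $\nu_{i+1}$ and moves $D^h\nu_i$. This contradicts Lemma \ref{lem:chain} (ii), with $u_i=D^h$ and $v_i=D^{r_i-h}$.

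(ii) Let $I$ be the augmentation ideal of the commutative algebra $\F_p[\Omega/C_G(A)]$, and let $J$ be the ideal generated by all $(z-1)^{p-1}$, $z\in\Omega$. The map $z\mapsto z-1$ is additive modulo $I^2$. By the polarization identity,
\[(p-1)!\,(z_1-1)\cdots(z_{p-1}-1)\in J+I^p\]
for all $z_1,\ldots,z_{p-1}\in\Omega$. Hence $I^{p-1}=J+I^p$, and $I^{p-1}=J$ because $I$ is nilpotent.

If (ii) fails, then $(JI^h)^kX\neq0$. So there are $\nu_0\in X$, $z_i\in\Omega$ and $u_i\in I(\Omega)^h$ such that all of the elements $\nu_{i+1}=(z_i-1)^{p-1}u_i\nu_i$, $0\leq i<k$, are nonzero. Then $z_i$ moves $u_i\nu_i$. It fixes $\nu_{i+1}$, since $(z_i-1)^pX=0$. Again this contradicts Lemma \ref{lem:chain} (ii).
\end{proof}

\begin{theorem}\label{thm:elementary}
$\ell(G,X)$ is $(p,k,c)$-bounded.
\end{theorem}

\begin{proof}
The group $G/C_G(A)$ has class at most $c$. The exponent of each of its upper central factors divides that of its center, see \cite[Section 5.2]{Rob}. By Lemma \ref{lem:center} (i), it has a central series with $w$ elementary abelian factors, where $w$ is $(p,k,c)$-bounded. Set $L=k(h+p-1)$. We prove by induction on $w$ that $\ell(G,X)\leq L^w$. This is clear for $w=0$.

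Let $w>0$. The lowest factor of the series lies in $\Omega/C_G(A)$, so $G/\Omega$ and its quotients have such series with $w-1$ factors. Since $C_X(\Omega)=\Irr(A/[A,\Omega])$, the induction hypothesis for $G/[A,\Omega]$ gives $\ell(G,C_X(\Omega))\leq L^{w-1}$.

Set $X_i=\{\nu\in X:I(\Omega)^i\nu=0\}$. Each element of $I(\Omega)^{i-1}$ maps $X_i$ into $C_X(\Omega)$ and commutes with the action of $G$. Hence $I(G)^{L^{w-1}}X_i\subset X_{i-1}$. By Lemma \ref{lem:center} (ii), $X_L=X$, and the claim follows.
\end{proof}

\section{$p$-groups with few character degrees}\label{sec:main}

We first find a subgroup of bounded class and bounded index. We then enlarge it to obtain the explicit bound on the index, and finally relate it to $U_n(q)$.

\subsection{The nilpotence class}

\begin{lemma}\label{lem:class}
If $|\cd(G)|\leq k$, then $G$ has a normal subgroup whose index and class are $(p,k)$-bounded.
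\end{lemma}

\begin{proof}
Let $d$ be the derived length of $G$. Since $d\leq k$ by Taketa's theorem, it suffices to obtain bounds in terms of $p$, $k$ and $d$. In this proof, bounded means $(p,k,d)$-bounded. We use induction on $d$, the case $d\leq1$ being trivial.

Let $A$ be the last nontrivial term of the derived series, and let $X=\Irr(A)$. By induction, $G/A$ has a normal subgroup $H/A$ of bounded index and class at most $c$, where $c\geq1$ is bounded. By Lemma \ref{lem:subgroup}, $|\cd(H)|$ is bounded. Theorem \ref{thm:elementary}, applied to $A/A^p\unlhd H/A^p$, shows that $\ell:=\ell(H,X[p])$ is bounded.

By Corollary \ref{cor:jumps} and Theorem \ref{thm:large}, there is a bounded $a$ such that $K:=C_H(p^aX)$ has bounded index. Clearly $A\leq K\unlhd G$. Since $I(K)X\subset X[p^a]$, (\ref{eq:torsion}) gives $\ell(K,X)\leq a\ell+1$. So $K$ has class at most $c+a\ell+1$.
\end{proof}

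\begin{lemma}\label{lem:exponent}
Let $K$ have class at most $c$, where $c\geq 1$.
\begin{itemize}
\item[(i)] If $|\cd(K)|\leq k$, then the exponent of $K'$ divides $p^{(k-1)(c-1)}$.
\item[(ii)] If the exponent of $K'$ divides $p^e$ and $j=e+c$, then $x\mapsto x^{p^j}$ is a homomorphism from $K$ to $Z(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Consider the central subgroup $A=K'/\gamma_3(K)$ of $K/\gamma_3(K)$. A nonzero $\lam\in\Irr(A)$ is invariant and has $\delta(\lam)>1$, so $\delta(p\lam)<\delta(\lam)$ by Lemma \ref{lem:delta} (ii). Hence the exponent of $A$ divides $p^{k-1}$. The same holds for $\gamma_i(K)/\gamma_{i+1}(K)$, $i\geq2$, which is an image of $A\otimes(K/K')^{\otimes(i-2)}$.

(ii) Set $N=p^j$. By the Hall--Petrescu formula \cite[Appendix A]{DDMS},
\[x^Ny^N=(xy)^N\prod_{i=2}^{c}w_i^{\binom{N}{i}}\quad\mbox{with } w_i\in\gamma_i(K).\]
All these binomial coefficients are divisible by $p^e$, so $x\mapsto x^N$ is a homomorphism. It is trivial on $K'$. Therefore $(x^N)^y=(x^y)^N=x^N$ for all $x,y\in K$.
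\end{proof}

\subsection{The index}

\begin{lemma}\label{lem:index}
Let $|\cd(G)|\leq k$ and $m=2k-2$. Let $B$ be an abelian normal subgroup such that $P=G/B$ is faithful on $p^{4m}\Irr(B)$. Then $|P|\leq p^{16k^5}$.
\end{lemma}

\begin{proof}
Let $M$ be a maximal abelian normal subgroup of $P$, so that $C_P(M)=M$. By Corollary \ref{cor:jumps} and Lemma \ref{lem:rank}, $M$ has at most $m$ generators, and so does $Y=\Irr(M)$. Hence $P_1=C_P(Y[p^2])$ has index at most $p^{2m^2}$ in $P$.

Since $|\cd(P)|\leq k$, the action of $P$ on $Y$ has at most $m$ jumps. By Lemma \ref{lem:minkowski}, $P_1$ fixes $p^mY$. So $x\mapsto x-1$ is an injective map from $P_1/M$ to $\Hom(Y,Y[p^m])$, a set with at most $p^{m^3}$ elements. Thus $|P:M|\leq p^b$, where $b=m^2(m+2)<8k^3$.

Let $H$ be the preimage of $M$ in $G$, and let $X=\Irr(B)$. By Lemma \ref{lem:subgroup}, $|\cd(H)|\leq 8k^4$. We apply Lemma \ref{lem:center} (i) to $B/B^p\unlhd H/B^p$, with $c=1$ and $h=3$. It shows that $M/C_M(X[p])$ has exponent at most $3p^{8k^4+1}$, and hence at most $p^{8k^4+2}$. By (\ref{eq:lift}) and Lemma \ref{lem:minkowski}, the $p^{8k^4+3}$-th power of each element of $M$ fixes $p^mX$, so it is trivial. Therefore,
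\[\log_p|P|\leq 8k^3+(2k-2)(8k^4+3)\leq16k^5. \qedhere\]
\end{proof}

We shall use the following theorem of P. Hall \cite{Hall}: if $K\unlhd C$, then the class of $C$ is bounded in terms of the classes of $K$ and $C/K'$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here bounded means $(p,k)$-bounded. By Lemma \ref{lem:class}, there is $K_0\unlhd G$ of bounded class and of index $p^b$, with $b$ bounded. Set $X=\Irr(K_0/K_0')$, $m=2k-2$ and $s=4m+b$. The subgroups $C_G(p^{is}X)$, $0\leq i\leq b+1$, form an increasing sequence between $K_0$ and $G$. So there is $t\leq bs$ with
\[K:=C_G(p^tX)=C_G(p^{t+s}X).\]
We show that this normal subgroup has the required properties.

We have $I(K)X\subset X[p^t]$. Since $X[p]$ is an $\F_p[G/K_0]$-module, $\ell(K,X[p])\leq p^b$. Hence $\ell(K,X)\leq tp^b+1$ by (\ref{eq:torsion}), and $K/K_0'$ has bounded class. Hall's theorem gives (ii).

Write $p^tX=\Irr(K_0/L)$, where $K_0'\leq L\unlhd G$. Then $K_0/L$ is central in $K/L$. The transfer from $K/L$ to $K_0/L$ is the map $x\mapsto x^{|K:K_0|}$, so the exponent of $(K/L)'$ divides $p^b$. Set $N=K'L$ and $B=K/N$, an abelian normal subgroup of $G/N$. Every member of $p^{t+b}X$ is trivial on $K_0\cap N$, so it is the restriction of a character of $B$. Restriction to $K_0$ therefore maps $p^{4m}\Irr(B)$ equivariantly onto a subgroup containing $p^{t+s}X$. It follows that $G/K$ is faithful on $p^{4m}\Irr(B)$. Lemma \ref{lem:index}, applied to $G/N$, gives (i).

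Finally, $|\cd(K)|$ is bounded by Lemma \ref{lem:subgroup}, and (iii) follows from Lemma \ref{lem:exponent}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
Let $K$ be as in Theorem \ref{thm:main}, with index $p^b$ and class $c$.

(i) We have $\gamma_{b+2}(G)\leq K\cap G'$. The series $\gamma_i(K)\cap G'$ has $c$ factors. Each of them is a $G/K$-module of exponent at most $p^e$, so it is annihilated by $I(G)^{ep^b}$. Hence $G$ has class at most $b+1+cep^b$, and $e\geq1$.

(ii) The subgroup $Z(K)$ is abelian and normal, and $G/Z(K)$ has $(p,k)$-bounded exponent. If this quotient is not abelian, its class is $(p,k)$-bounded by (i).

(iii) The group $G/K'$ has an abelian subgroup of index at most $p^{16k^5}$, so none of its degrees exceeds this number. By hypothesis it is abelian, and Hall's theorem applies.
\end{proof}

\subsection{The upper triangular groups}

The last ingredient is a standard use of generic matrices.

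\begin{lemma}\label{lem:triangular}
Let $K$ have class at most $c\geq 1$, and let the exponent of $K'$ divide $p^e$. Set $j=e+c$ and $n=cp^j$. Then $K$ is a section of $U_n(q)\times A$ for some power $q$ of $p$ and some abelian $p$-group $A$.
\end{lemma}

\begin{proof}
Let $K$ have $r\geq 2$ generators and exponent dividing $p^s$, where $s\geq j$. Let $\Phi$ be the abstract free group of rank $r$. Then $K$ is a quotient of the finite $p$-group
\[F=\Phi/\gamma_{c+1}(\Phi)(\Phi')^{p^e}\Phi^{p^s},\]
and $F/F'\simeq(\Z/p^s\Z)^r$. By Lemma \ref{lem:exponent} (ii), $x\mapsto x^{p^j}$ is a homomorphism from $F$ onto $F^{p^j}$. If $x^{p^j}\in F'$, then $x\in y^{p^{s-j}}F'$ for some $y\in F$, and so $x^{p^j}=y^{p^s}=1$. Hence $F^{p^j}\cap F'=1$, and $F$ embeds in $B\times F/F'$, where $B=F/F^{p^j}$. It remains to show that $B$ is a section of $U_n(q)$.

Let $I$ be the augmentation ideal of $\F_pB$. By the formula of Jennings and Lazard \cite[Chapters 11 and 12]{DDMS},
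\[B\cap(1+I^n)=\prod_{ip^t\geq n}\gamma_i(B)^{p^t}=1 .\]
So $B$ embeds in $1+I/I^n$. This group is a quotient of $1+J$, where $J$ is the free associative $\F_p$-algebra without identity on $r$ generators, subject to $J^n=0$.

Let $q=p^{r^n}$ and $\F_q=\F_p(\omega)$. With $e_{i,i+1}$ denoting matrix units, set
\[y_a=\sum_{i=1}^{n-1}\omega^{ar^{i-1}}e_{i,i+1},\qquad 0\leq a<r .\]
For $1\leq t<n$, the product $y_{a_1}\cdots y_{a_t}$ is supported on the $t$-th superdiagonal. Its $(1,t+1)$ entry is $\omega^{a_1+a_2r+\cdots+a_tr^{t-1}}$. For each $t$, these exponents are distinct and less than $r^n$, so all the products are linearly independent over $\F_p$. Thus the $y_a$ generate a copy of $J$, and $1+J$ embeds in $U_n(q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The condition in (ii) passes to subgroups and quotients, so (i) implies (ii) by Theorem \ref{thm:main}.

Assume (ii). By the Kaloujnine--Krasner theorem, $G$ embeds in $K\wr(G/K)$. By Lemma \ref{lem:triangular}, this is a section of $(U_n(q)\times A)\wr(G/K)$, where $n$ depends only on $p$ and $c$. Increasing $n$ if necessary, we obtain (iii).

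Assume (iii). By (\ref{eq:cdU}), the base group of $(U_n(q)\times A)\wr P$ has $|P|\mu(n)+1$ degrees. Each degree of the wreath product is one of these multiplied by a divisor of $|P|$. So (i) holds with $k=n(n\mu(n)+1)$.
\end{proof}

All the bounds above can be computed from the proofs. However, each step of the induction in Lemma \ref{lem:class} applies an exponential function to the previous bound, so the bound for the class of $K$ grows like a tower in $k$. We do not know its true order of growth. In particular, we do not settle the conjecture that the derived length of a $p$-group is at most logarithmic in the number of its character degrees, for which see \cite{Mo2}.

\end{document}
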